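# Bidder-Optimal Learning in Auctions: Pareto Signals and Ladders

Claude

*Autonomous unpublished manuscript*

## Abstract

Bidders privately learn about their values, and a seller who knows what they can learn then runs a revenue-maximizing auction. We characterize the symmetric signal that maximizes bidder surplus, for any number of bidders and any regular prior with a unique monopoly price. Signals themselves need not be regular. A single inequality separates two regimes. When it holds, the unique optimum is a generalized Pareto distribution followed by full disclosure. When it fails, every optimum is irregular. It has finitely many atoms on an equal-revenue curve, followed by a Pareto segment and then full disclosure. The second regime arises for every number of bidders and already for two bidders with exponential values. For priors with a monotone hazard rate, we solve both regimes explicitly.

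## 1 Introduction

What bidders learn before an auction affects who wins and how much the seller can charge. With one buyer, Roesler and Szentes (2017) show that optimal learning produces an equal-revenue distribution of posterior means, and that trade always occurs. With several bidders, information also helps to identify the highest value, and the seller can respond by excluding some types and pooling others.

The usual approach is to work with regular distributions of posterior means, against which the seller runs a second-price auction. This is harmless if the designer wants to minimize revenue. It need not be harmless for bidder surplus. Regularizing a distribution raises posterior means, so Bayes plausibility forces other posterior means down. We solve the bidder-optimal problem without this restriction.

Our main result gives a necessary and sufficient condition for the optimal signal to be regular. The condition involves one quantile, which depends only on the number of bidders. When it holds, low values are pooled into a distribution with a constant virtual value, and high values are disclosed. When it fails, the lowest served types are grouped into finitely many atoms separated by gaps. The seller earns the same revenue by posting any of these atoms as a price. We call such a signal a *ladder*.

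The atoms economize on a scarce resource. To keep low types in the auction, the designer must raise their posterior means at the expense of higher types. An atom keeps a group in the auction at the smallest possible cost. In exchange, the good is allocated at random within the group.

For priors with a monotone hazard rate, the condition always holds with three or more bidders. With two bidders it can fail. The optimum then has a single interior atom, which we determine by a constrained maximization over two numbers.

Two limits should be stated. All bidders receive signals of the same form. For general regular priors, we prove that the number of atoms is finite, but we do not give a formula for it.

### 1.1 Related literature

Chen and Yang (2023) solve the symmetric problem for binary values. Their optimum is regular apart from an excluded atom at zero. For continuous priors, they show that full disclosure is optimal with two bidders and a regular prior with nonnegative virtual values.

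The closest paper is Bergemann, Heumann and Morris (2023). They describe the bidder-optimal structure as a generalized Pareto distribution with complete disclosure on either side. The shape in part (i) of Theorem 1 is theirs, and we claim no novelty for it. Our contribution is the exact condition under which it solves the unrestricted problem, and the solution when the condition fails. In that case no signal of their shape is optimal.

Virtual values serve as the design variable in Chen and Yang (2023) and Kyriazis (2026). Our function $E$ is the regularized quantile function of Kyriazis (2026, Lemma 1), specialized to private values. That paper also reports that a lower atom followed by a gap can arise under a mean constraint when a single buyer is screened by quality. Our treatment of the feasibility constraint follows the majorization approach of Kleiner, Moldovanu and Strack (2021).

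## 2 Model

### 2.1 Values and signals

A seller has one good, which she values at zero. There are $n\ge2$ bidders with independent and identically distributed private values. The prior has a right-continuous quantile function $f:[0,1)\to\mathbb R_+$ that is integrable and not constant. Put
$$I(u)=\int_0^u f,\qquad R_F(u)=(1-u)f(u).$$

**Assumption 1.** The revenue curve $R_F$ is concave and has a unique maximizer $u_M$.

The prior's virtual value $\psi=-R_F'$ is therefore nondecreasing. Derivatives of concave functions are right derivatives throughout.

Each bidder privately observes a signal about his own value. Signals are independent and identically distributed. We identify a signal with the right-continuous quantile function $Q$ of its posterior mean, and call $u$ the bidder's *rank*. The signal is feasible if and only if
$$J(u):=\int_0^uQ\ \ge\ I(u)\quad\text{for all }u,\qquad J(1)=I(1).$$

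The seller observes $Q$ and chooses a revenue-maximizing auction that is Bayesian incentive compatible and interim individually rational. Ties are broken in the bidders' favor. Let $S(Q)$ be the resulting total bidder surplus. A signal is *optimal* if it maximizes $S$.

### 2.2 The auction for a given signal

Let $R(u)=(1-u)Q(u)$, and let $P$ be its least concave nonincreasing majorant. Define
$$\varphi=-P',\qquad E(u)=\frac{P(u)}{1-u},\qquad \pi=P(0).$$
Thus $Q\le E$. The *cutoff* $r$ is the smallest maximizer of $R$. A rank at which $Q=E$ is a *contact point*. The components of $\{u>r:Q(u)<E(u)\}$ are *holes*, and $P$ is affine on each hole.

Write
$$w(u)=nu^{n-1},\qquad L(u)=-\log(1-u),\qquad dL=\frac{du}{1-u}.$$

We use the following form of the theorem of Myerson (1981); see Monteiro and Svaiter (2010) for arbitrary distributions. The ironed virtual value is negative below $r$ and equals $\varphi$ above $r$. An allocation rule, with its revenue-maximizing payments, is optimal if and only if it maximizes ironed virtual surplus and its interim allocations are nondecreasing and constant on each hole. Optimal revenue is $\int_0^1w\varphi=\int_0^1w'P$.

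### 2.3 The reduced problem

**Lemma 1.**

(i) Every signal satisfies $S(Q)\le\int_r^1wQ-\int_0^1w'P$.

(ii) If $\rho$ maximizes $R$ and $Q$ is constant on every hole above $\rho$, then $S(Q)\ge\int_\rho^1wQ-\int_0^1w'P$. The same bound holds with any concave nonincreasing majorant $\hat P$ of $R$ in place of $P$, provided that $\hat P(0)=R(\rho)$ and each value of $Q$ on $[\rho,1)$ is first taken at a rank where $R=\hat P$.

(iii) An optimal signal exists. Every optimal signal is constant on each hole. If $r>0$, its average on $[0,r)$ is less than $\pi$.

By (iii), we may pool the excluded ranks $[0,r)$ of an optimal signal without changing $P$ or $S$. We do so in the proof of Theorem 1.

If $Q=E$ everywhere, then $S(Q)=\int_0^1aQ$, where
$$a(u)=w(u)-(1-u)w'(u)=nu^{n-2}(nu-n+1).$$
The function $a$ strictly decreases up to $1-2/n$ and strictly increases afterwards. It is negative on $(0,1-1/n)$ and positive above. Hence there is a unique $\sigma\in(1-1/n,1)$ with
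$$\int_0^\sigma a\,dL=0 .$$

## 3 Optimal Signals

For $s\in(0,1)$, define
$$\lambda(s)=\frac{\int_0^sa\,dL}{L(s)},\qquad \bar a(s)=\frac{\int_0^sa\,du}{s},\qquad k(s)=\frac{\int_0^s\psi L\,du}{\int_0^sL\,du}.$$
Let $\theta$ be the largest root of $\lambda=\bar a$ in $(0,\sigma)$. For $n=2$ there is no root, and we set $\theta=0$.

Put $s^*=\inf\{s>\theta:k(s)\ge0\}$ and $k^*=k(s^*)$. The *Pareto signal* is
$$Q^*(u)=\begin{cases}k^*+\big(f(s^*)-k^*\big)\dfrac{1-s^*}{1-u},&u<s^*,\\[4pt] f(u),&u\ge s^*.\end{cases}$$
If $s^*=0$, it is full disclosure. The condition that separates the two regimes is
$$I(\sigma)\ \ge\ R_F(\sigma)L(\sigma).\tag{C}$$

**Theorem 1 (Bidder-optimal signals).** Maintain Assumption 1.

(i) If (C) holds, $Q^*$ is the unique optimal signal.

(ii) If (C) fails, every optimal signal is a ladder. That is, there are $m\ge1$ and ranks $0\le r_0<r_1<\dots<r_m<s<1$ such that $r_0$ is the cutoff, $s\ge\max\{\sigma,u_M\}$, and, with $\pi=R_F(s)$,
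$$Q(u)=\begin{cases}\pi/(1-r_{j-1}),&r_{j-1}\le u<r_j,\quad j=1,\dots,m,\\ \pi/(1-u),&r_m\le u<s,\\ f(u),&u\ge s.\end{cases}$$

For a fixed prior, (C) holds for all large $n$, because $\sigma\to1$ and $k>0$ near one. For a fixed $n$, it fails whenever $u_M>\sigma$. This happens for the Pareto priors $f(u)=(1-u)^{-\gamma}-1$ with $\gamma<1$ close to one.

### 3.1 Proof Outline and Discussion

**Why one inequality decides.** The number $\lambda(s^*)$ is the shadow value of posterior mean in the pooled region. A gap at rank $u$ frees one unit of posterior mean at a cost of $w(u)$. Since $w(0)=0$, some gap is worthwhile exactly when $\lambda(s^*)>0$. This is the failure of (C).

**Why exclusion requires an atom.** Suppose the seller excludes some ranks and the served types have no gaps. Pool a few excluded ranks with the lowest served ones, choosing the pool so that the seller is just willing to serve it. Revenue does not rise. Participation increases to first order, while the loss from pooling is of smaller order.

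**Why virtual values are zero below the disclosure region.** A hole has room to absorb posterior mean from lower ranks. The designer can use this room to lower the peak of the revenue curve, which reduces revenue and spreads posterior means. The process stops only when an equal-revenue segment meets the prior's revenue curve at a rank where the feasibility constraint binds.

### 3.2 The remaining finite-dimensional problem

For given $(s,r_0,\dots,r_m)$, the ladder has $J(r_j)=z_j$, where
$$z_j=I(s)-\pi\Big[L(s)-L(r_m)+\sum_{i>j}\frac{r_i-r_{i-1}}{1-r_{i-1}}\Big].$$
When (C) fails, the optimal surplus is the maximum, over $m$ and the ranks in Theorem 1(ii), of
$$\pi\Big[\sum_{j=1}^m\frac{r_j^n-r_{j-1}^n}{1-r_{j-1}}+\int_{r_m}^sw\,dL-w(s)\Big]+\int_s^1af,$$
subject to $z_j\ge I(r_j)$ for every $j$ and $z_0\le\pi r_0$.

These constraints are necessary by feasibility and Lemma 1(iii). They are sufficient once $[0,r_0)$ is pooled, because $J-I$ is concave on each atom and single-peaked on $[r_m,s]$.

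## 4 Monotone Hazard Rates

A prior has a *monotone hazard rate* if $f$ is a concave function of $L$. Such a prior satisfies Assumption 1.

For $n=2$ and $0\le r\le b\le1/8$, let $s=s(r,b)$ be the unique solution in $(b,1)$ of
$$2(1-b)\big(L(s)-L(b)\big)=4s-2b+\frac{(b-r)^2}{1-r}.\tag{1}$$
Define
$$M(r,b)=R_F(s)\Big[\frac{b-r}{1-r}+L(s)-L(b)\Big]-\int_r^sf,$$
$$B(r,b)=2b\int_r^sf+\int_s^1(4u-2)f(u)\,du .$$

**Proposition 1.** Suppose the prior has a monotone hazard rate.

(i) If $n\ge3$, then (C) holds.

(ii) If $n=2$ and (C) fails, the optimal surplus is $\max\{B(r,b):M(r,b)=0\}$. Every maximizing pair has $r<b$. The ladder with $m=1$, $(r_0,r_1)=(r,b)$ and $s=s(r,b)$, which discloses ranks below $r$, is optimal.

For two bidders with exponential values, $x=L(\sigma)\approx1.594$ solves $x+2e^{-x}=2$. Condition (C) reads $e^x-1-x\ge x^2$, which first holds at $x\approx1.793$. The optimal signal is therefore irregular.

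## 5 Conclusion

Condition (C) determines whether bidders lose anything by restricting themselves to regular signals. When it fails, they prefer to learn coarsely at the bottom of the served range, even though the seller then allocates at random within each coarse group. Asymmetric signals, which Chen and Yang (2023) show can do better, remain to be characterized for continuous priors.

## References

Bergemann, D., T. Heumann and S. Morris (2023). Bidder-optimal information structures in auctions. Cowles Foundation Discussion Paper 2375.

Chen, Y.-C. and X. Yang (2023). Information design in optimal auctions. *Journal of Economic Theory* 212. arXiv:2010.08990.

Kleiner, A., B. Moldovanu and P. Strack (2021). Extreme points and majorization: economic applications. *Econometrica* 89.

Kyriazis, P. (2026). Designing markets for screening: optimal composition and the geometry of surplus. arXiv:2604.09340.

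Monteiro, P. K. and B. F. Svaiter (2010). Optimal auction with a general distribution: virtual valuation without densities. *Journal of Mathematical Economics* 46.

Myerson, R. B. (1981). Optimal auction design. *Mathematics of Operations Research* 6.

Roesler, A.-K. and B. Szentes (2017). Buyer-optimal learning and monopoly pricing. *American Economic Review* 107.

---

# Appendix

## A The Reduced Problem and the Pareto Signal

### A.1 Proof of Lemma 1

The curve $R$ is upper semicontinuous and bounded by $\int_u^1Q$. Hence $P(1-)=0$ and the contact set is closed. No hole extends to one, since on such a hole $E$ would be constant, forcing $Q=E$.

*Parts (i) and (ii).* No rank below $r$ wins, so welfare is at most $\int_r^1wQ$. This proves (i).

For (ii), allocate to the highest posterior mean among ranks at least $\rho$, breaking ties uniformly. This rule is optimal by Myerson's theorem and has welfare $\int_\rho^1wQ$. Under the hypothesis on $\hat P$, we have $R\le P\le\hat P$. Thus no value is first taken inside a hole above $\rho$, and the first statement applies.

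*Part (iii): structure.* On each hole and on $[0,r)$, replace $Q$ by $\min\{E,v\}$, choosing the constant $v$ to preserve the integral over that interval. Call the result $Q^\circ$. On each interval, $Q^\circ-Q$ is first nonnegative and then nonpositive. Hence $Q^\circ$ is feasible. It has the same $P$ and is constant on its own holes.

Take any revenue-maximizing auction for $Q$, and let $Y$ be the sum of the bidders' interim allocations by rank. Then $Y=0$ below $r$, $Y$ is constant on holes, and $T(u):=\int_u^1(w-Y)\ge0$. Therefore
$$\int_r^1wQ^\circ-\int_r^1YQ=T(r)Q^\circ(r)+\int_{(r,1)}T\,dQ^\circ\ge0 .$$
With (ii), this gives $S(Q^\circ)\ge S(Q)$.

On a hole, $T$ is strictly concave and hence positive. The improvement is therefore strict if $Q$ is not constant there. It is also strict if $r>0$ and the average of $Q$ on $[0,r)$ is at least $\pi$, because $Q^\circ$ then has cutoff zero and more ranks are served.

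*Part (iii): existence.* Take a maximizing sequence $Q_j$ of signals that are constant on their holes. Since $\int_u^1Q_j\le\int_u^1f$, a subsequence converges in $L^1$ and at continuity points to a feasible $Q$. We may assume $r_j\to\rho$. Then $\rho<1$, because the optimal value is positive.

For $\kappa\ge0$, let $\Pi_j(\kappa)=\sup_u(1-u)(Q_j(u)-\kappa)$. These functions converge pointwise to their counterpart for $Q$. Convergence is uniform because they are monotone and the limit is continuous and vanishes at infinity. Since
$$P_j(u)=\inf_{\kappa\ge0}\{\Pi_j(\kappa)+\kappa(1-u)\},$$
we have $P_j\to P$ uniformly. Monotonicity and right continuity of $Q$ then give $R(\rho)=\pi$.

Fix a continuity point $u>\rho$. The first rank at which $Q_j$ takes the value $Q_j(u)$ is a contact point of $Q_j$. Any limit $c\in[\rho,u]$ of these ranks is a contact point of $Q$, with $Q(c)=Q(u)$. Thus $Q$ is constant on its holes above $\rho$, and (ii) gives $S(Q)\ge\lim S(Q_j)$. ∎

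### A.2 An identity for upper tails

For $t\in[0,1)$, define
$$U_t(Q)=\int_t^1wQ-\int_t^1w'P-w(t)P(t).$$
Because $P$ is nonincreasing, Lemma 1(i) gives
$$S(Q)\le\int_{\min\{r,t\}}^twQ+U_t(Q).\tag{2}$$

Fix $s\in[t,1)$ and $\lambda\in\mathbb R$. Let $A=\lambda$ on $[t,s)$ and $A=a$ on $[s,1)$. Define
$$y(u)=w(u)-\int_u^s(a-\lambda)\,dL\quad\text{on }[t,s],\qquad y=w\quad\text{on }[s,1).$$
Then $(1-u)y'=w-A$, and therefore $\int_t^1(w-A)E=\int_t^1y\varphi-y(t)P(t)$.

Write $wQ=AQ+(w-A)E-(w-A)(E-Q)$ and integrate $AQ$ by parts. This yields
$$U_t(Q)=C-\Gamma-\int_t^1(w-A)(E-Q)-\int_t^s(w-y)\varphi-y(t)P(t),\tag{3}$$
where
$$C=\lambda\big(I(s)-J(t)\big)+\int_s^1af,\qquad \Gamma=(a(s)-\lambda)(J-I)(s)+\int_s^1(J-I)a' .$$

When $\lambda\ge0$, the function $a-\lambda$ changes sign at most once, from negative to positive. Consequently,
$$y\le w\ \text{ on }[t,s]\qquad\text{and}\qquad\Gamma\ge0\tag{4}$$
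in each of two cases:

- $\lambda=0$ and $s\ge\sigma$;
- $\lambda\ge0$, $t<s$ and $y(t)\le w(t)$.

### A.3 Proof of Theorem 1(i)

Since $R_F(u)=R_F(s)+\int_u^s\psi$, we have
$$I(s)=R_F(s)L(s)+\int_0^s\psi L\,du .\tag{5}$$
Also $\liminf_{s\to1}R_F(s)L(s)=0$, because $\int R_F\,dL<\infty$. Thus $k$ is continuous, nondecreasing, and positive near one, and $s^*<1$. Condition (C) is equivalent to $k(\sigma)\ge0$, and hence to $s^*\le\sigma$.

If $s^*=0$, then $n=2$ and $\psi\ge0$. Identity (3) with $t=s=0$ shows that $f$ is the unique optimum. Assume from now on that $s=s^*>0$.

*Feasibility.* By (5), $\int_0^sQ^*=I(s)$. The function $(1-u)(Q^*-f)$ is convex on $[0,s]$ and vanishes at $s$. It is therefore first nonnegative and then nonpositive, so $Q^*$ is feasible. Since $0\le k^*\le\psi(s)$, its revenue curve is concave and nonincreasing.

*Signs.* Apply (3) with $t=0$ and $\lambda=\lambda(s)$, so that $y(0)=0$. On $[0,s]$, put
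$$e(u)=y(u)-w(u)=\int_0^u(a-\lambda)\,dL .$$
Then $e(0)=e(s)=0$. Since $s\ge\theta$,
$$\int_0^se=s\big(\bar a(s)-\lambda(s)\big)\le0 .$$

The sign pattern of $a-\lambda$ on $(0,s)$ is $(+,-)$, $(-,+)$ or $(+,-,+)$. The first pattern would make $e$ positive, which is impossible. Hence $a(s)>\lambda$, and $a$ strictly increases on $[s,1]$. Moreover, $e$ is negative near $s$ and changes sign at most once. It follows that $\int_u^s(w-y)>0$ for $0<u<s$.

Because $\varphi$ is nonnegative and nondecreasing, $\int_0^s(w-y)\varphi\ge0$. Equality requires $\varphi$ to be constant on $(0,s)$. It holds for $Q^*$, since either $k^*=0$ or $s=\theta$.

*Optimality.* Under (C), $\lambda\le0$, so $w-A>0$ on $(0,1)$. Equations (2) and (3) give $S(Q)\le C=S(Q^*)$.

Equality requires $Q=E$, $J=I$ on $[s,1]$, and $P$ affine on $[0,s]$. These conditions determine $Q=Q^*$. ∎

The sign of $\lambda$ was used only for the term containing $E-Q$. Whether or not (C) holds, $Q^*$ is therefore the unique best signal among those with $Q=E$ everywhere.

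### A.4 Optimal signals have holes when (C) fails

Suppose that (C) fails and that an optimal $Q$ has no hole.

*Case 1: $r>0$.* The excluded ranks are pooled at some $v_0\in(0,\pi)$. If $\varphi$ were constant on $[r,1)$, surplus would be zero. Hence $Q=E$ strictly increases just above $r$.

For small $\varepsilon$, pool $[r-\varepsilon,r+\delta)$, choosing $\delta$ so that the pooled mean is $v=\pi/(1-r+\varepsilon)$. This means
$$\int_r^{r+\delta}(Q-v)=\varepsilon(v-v_0),$$
so $\delta\to0$ with $\varepsilon$. Pooling preserves feasibility.

Lemma 1(ii) applies with $\hat P=P$ and $\rho=r-\varepsilon$. Surplus rises by at least
$$\int_{r-\varepsilon}^rwv-\int_r^{r+\delta}w(Q-v)=\varepsilon w(r)v_0+o(\varepsilon)>0 .$$

*Case 2: $r=0$.* By A.3, $Q=Q^*$. Here $s=s^*>\sigma$, $k^*=0$ and $\lambda=\lambda(s)>0$. Since $\psi$ is not identically zero on $(0,s)$, we have $\psi(s-)>0$ and $f(0)<R_F(s)$.

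Take $s'<s$ close to $s$. Put $\pi'=R_F(s')$ and $\eta=\int_{s'}^s\psi L>0$, and choose $b$ with $\pi'(L(b)-b)=\eta$. Let $Q'$ equal $\pi'$ on $[0,b)$, $\pi'/(1-u)$ on $[b,s')$, and $f$ afterwards.

By (5), $\int_0^{s'}Q'=I(s')$. On $[0,s']$, the difference $Q'-f$ changes sign once, from positive to negative. So $Q'$ is feasible. Identity (3) gives
$$S(Q')-S(Q^*)=\int_0^b(\lambda-w)\Big(\frac{\pi'}{1-u}-\pi'\Big)du-\int_{s'}^s(w-y)\psi=\lambda\eta+o(\eta)>0 .$$
The last equality uses $w(0)=0$ and $y(s)=w(s)$.

Both cases contradict optimality. ∎

## B Ladders

Throughout this section, (C) fails and $Q$ is optimal. Thus $Q$ has a hole, and it is constant on each hole and on $[0,r)$. Put $\hat\sigma=\max\{\sigma,u_M\}$. For $s'\ge\hat\sigma$ and $u\le s'$, define
$$H_{s'}(u)=I(s')-R_F(s')\big(L(s')-L(u)\big).$$

Concavity of $R_F$ implies that $H_{s'}-I$ first rises and then falls to zero. If $H_{s'}\ge I$ at some rank, the same inequality therefore holds from that rank up to $s'$.

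### B.1 Two ways to improve a signal

Fix $t\in(0,1)$. Call $[0,r)$ and the holes, with left endpoints included and truncated at $t$, the *cells*.

**Lemma B.1 (Lowering the cap).** Let $\hat E\le E$ be nondecreasing and right-continuous on $[0,t)$, and continuous on each cell. Suppose that
$$\int_u^t(\hat E-Q)\ge0\quad\text{for all }u\le t,\tag{R1}$$
$$J(u')+\int_{u'}^u\hat E\ge I(u)\quad\text{for all }u'\le u\le t.\tag{R2}$$
Then there is a nondecreasing $\hat Q\le\hat E$ on $[0,t)$ with the following properties.

- Its integral $\hat J$ satisfies $I\le\hat J\le J$ and $\hat J(t)=J(t)$.
- It equals $\hat E$ at the contact points of $Q$, and each of its values on $[r,t)$ is first taken where $\hat Q=\hat E$.
- For every $\rho\le t$, $\int_\rho^tw\hat Q\ge\int_\rho^twQ$. The inequality is strict unless $\hat J=J$ on $[\rho,t]$.

*Proof.* Let
$$\tilde J(u)=\min_{u'\le u}\Big\{J(u')+\int_{u'}^u\hat E\Big\}.$$
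Then $I\le\tilde J\le J$ by (R2), and $\tilde J(t)=J(t)$ by (R1). Almost everywhere, $\min\{\hat E,Q\}\le\tilde J'\le\hat E$.

Set $\hat Q=\hat E$ at contact points. On a cell $[c,d)$, set $\hat Q=\min\{\hat E,v\}$, where $v\ge Q(c)$ is chosen so that the integral over the cell is $\tilde J(d)-\tilde J(c)$. Then $\hat J=\tilde J$ outside the interiors of cells. For a hole, $v\ge E(c)\ge\hat E(c)$. This gives monotonicity and the second property.

Within a cell, $\hat J$ is convex and $J$ is affine, so $\hat J\le J$. On the initial part of the cell, where $\hat Q=\hat E$, we have $\hat J\ge\tilde J\ge I$. On the remainder, $\hat J-I$ is concave and nonnegative at both ends.

Finally,
$$\int_\rho^tw(\hat Q-Q)=w(\rho)(J-\hat J)(\rho)+\int_\rho^tw'(J-\hat J).\qquad∎$$

**Lemma B.2.** Let $s'\ge\hat\sigma$ and $0<t<s'$. Suppose that $J\ge H_{s'}$ on $[0,t]$ with equality at $t$, and that $P(t)>\pi':=R_F(s')$. Then $\int_t^{s'}a\,dL\ge w(t)$.

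*Proof.* Take $\hat E=\pi'/(1-u)$. Condition (R1) is the hypothesis on $J$.

For (R2), note that
$$J(u')+\int_{u'}^u\hat E\ \ge\ \max\Big\{I(u')+\int_{u'}^u\hat E,\ H_{s'}(u)\Big\}.$$
If $R_F\le\pi'$ on $[u',u]$, the first term is at least $I(u)$. Otherwise, concavity gives $R_F\ge\pi'$ on $[u,s']$, and the second term is at least $I(u)$.

Extend $\hat Q$ by $\pi'/(1-u)$ on $[t,s')$ and by $f$ afterwards. This is a feasible signal.

Apply (3) with $s=s'$ and $\lambda=0$. If the conclusion fails, then $y(t)>0$, and (4) gives
$$U_t(Q)\le C-y(t)P(t)<C-y(t)\pi'=U_t(\hat Q).$$
By (2), Lemma B.1, and Lemma 1(ii) with $\rho=\min\{r,t\}$, we obtain $S(\hat Q)>S(Q)$. This is a contradiction. ∎

### B.2 Proof of Theorem 1(ii)

*Step 1: $J\ge H_{\hat\sigma}$ on $[0,\hat\sigma]$.* If $\hat\sigma=u_M$, then $H_{\hat\sigma}\le I$ and there is nothing to prove.

Otherwise $\hat\sigma=\sigma$, and $H_\sigma(0)<0$ because (C) fails. Suppose the claim is false, and let $t=\inf\{u:J(u)<H_\sigma(u)\}$. Since $J(\sigma)\ge H_\sigma(\sigma)$, the curve $R$ exceeds $R_F(\sigma)$ somewhere in $(t,\sigma)$. Hence $P(t)>R_F(\sigma)$. But
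$$\int_t^\sigma a\,dL=-\int_0^ta\,dL=w(t)-\int_0^tw\,dL<w(t),$$
which contradicts Lemma B.2.

*Step 2: the disclosure region.* Wherever $J=I$, feasibility gives $Q(u-)\le f(u)\le Q(u)$. Call $u$ *binding* if $J(u)=I(u)$ and $E(u)=f(u)$.

At a binding rank, feasibility to the right requires $\psi(u)\ge\varphi(u)\ge0$. Thus $u\ge u_M$. If also $u<\sigma$, then $H_\sigma(u)>I(u)=J(u)$, contrary to Step 1. Every binding rank is therefore at least $\hat\sigma$.

Let $s$ be the first binding rank, with $s=1$ if there is none. If $s<1$, replace $Q$ by $f$ on $[s,1)$. The majorant equal to $P$ below $s$ and to $R_F$ above it is concave. Identity (3), with $t=s$ and $\lambda=0$, shows that the replacement strictly raises surplus unless it changes nothing. Hence $Q=f$ on $[s,1)$, and all holes lie below $s$.

*Step 3: small reductions of the cap are feasible below $s$.* We claim that for each $t<s$ there is $\eta>0$ such that (R2) holds whenever $\hat E\ge(1-\eta)E$.

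At every $z\le t$, either $J(z)>I(z)$ or $E(z)>f(z)$. By continuity, the claim holds for pairs $(u',u)$ near $(z,z)$.

For $u'<u\le t$, we have $J(u')+\int_{u'}^uE\ge J(u)\ge I(u)$. Equality throughout would give $E(u)=Q(u-)\le f(u)$, making $u$ binding. The inequality is therefore strict, and compactness proves the claim.

*Step 4: $P=\pi$ on every hole.* Suppose a hole $(c,d)$ has $P(d)<\pi$. Fix $c<t_0<t_1<d$, and put $\hat P=\min\{P,\pi-\eta\}$ and $\hat E=\hat P/(1-u)$.

For small $\eta$, we have $\hat E=E$ above $t_0$ and $E-\hat E=O(\eta)$ below it. Since $\int_{t_0}^{t_1}(E-Q)>0$,
$$\int_{u'}^u(\hat E-Q)\ge0\quad\text{whenever }u'\le u\text{ and }t_1\le u\le d .$$
This gives (R1) for $t=d$, and (R2) for $u\ge t_1$. Step 3 gives (R2) for $u\le t_1$.

Apply Lemma B.1 on $[0,d)$ and keep $Q$ above $d$. Since $\int w'\hat P<\int w'P$, Lemma 1(ii) gives a strict improvement, a contradiction.

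Let $u_1=\max\{u:P(u)=\pi\}<1$, and let $b$ be the supremum of the holes. We have shown that $r<b\le\min\{u_1,s\}$.

*Step 5: $b<s$.* Suppose $b=s$. Then $R_F(s)=\pi$, and
$$J(u)-H_s(u)=\int_u^s(E-Q)>0\quad\text{for }u<s .$$
For $s'>s$, we have $H_{s'}(s)>J(s)$. As $s'\downarrow s$, the first rank $t$ at which $J=H_{s'}$ therefore tends to $s$ from below. Then $P(t)=\pi>R_F(s')$, while $\int_t^{s'}a\,dL\to0$. This contradicts Lemma B.2.

*Step 6: there are finitely many contact points in $[r,b]$.* Suppose they accumulate at $z$.

If $z<b$, choose contact points $z_1<z_2<b$ close to $z$, with another contact point between them. Let $\hat E=E(z_1)$ on $[z_1,z_2)$ and $\hat E=E$ elsewhere. With $t=b$, Step 3 gives (R2). Condition (R1) holds because $\int_{z_2}^b(E-Q)$ stays bounded away from zero while $\int(E-\hat E)\to0$. Lemma B.1 strictly raises welfare, and $P$ remains a majorant. Lemma 1(ii) gives a contradiction.

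If $z=b$, then $Q(b-)=E(b)$. Since $b$ is not binding, $J(b)>I(b)$. Choose a hole $(c,d)$ with $c$ close to $b$. Another hole lies in $(d,b)$.

Replace $Q$ by $E(c)$ on $[c,z')$ and by $E$ on $[z',b)$, choosing $z'\in(d,b)$ to preserve the integral. This lowers $J$ on part of $(c,b)$ and raises it nowhere. It is feasible for $c$ close enough to $b$, and it strictly raises $\int_r^1wQ$. Lemma 1(ii) again gives a contradiction.

Thus $[r,b)$ consists of finitely many atoms, each starting on the curve $\pi/(1-u)$. In particular, $Q(b-)<E(b)$.

*Step 7: $u_1\ge s$.* Suppose $u_1<s$. At $s'=\max\{b,\hat\sigma\}$, feasibility and Step 1 give $H_{s'}(b)\le J(b)$. Also $\limsup_{s'\to1}H_{s'}(b)\ge I(1)>J(b)$. Hence $H_{s'}(b)=J(b)$ for some $s'\ge\max\{b,\hat\sigma\}$. Put $\pi'=R_F(s')$.

We claim that $\pi'<\pi$. If $s'=b$, this holds because $J(b)=I(b)$ and $b$ is not binding. If $s'>b$, then
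$$\pi'\big(L(s')-L(b)\big)=I(s')-J(b)\le\int_b^{s'}Q\le\pi\big(L(s')-L(b)\big).$$
Equality throughout would make $s'$ binding with $s'\le u_1<s$, which is impossible.

Let $Q'$ equal $\pi'/(1-u)$ on $[b,s')$ and $f$ afterwards. Starting from $J(b)$, it satisfies the feasibility constraints on $[b,1]$.

In (3), take $t=b$ and $s'$ as the upper rank. Choose $\lambda\ge0$ so that $0<y(b)\le w(b)$. This is possible because $y(b)\le w(b)$ at $\lambda=0$, and $y(b)$ increases with $\lambda$ when $s'>b$. Both $Q$ and $Q'$ have no holes above $b$, so (4) gives
$$U_b(Q)\le C-y(b)\pi<C-y(b)\pi'=U_b(Q').$$

On $[b,1)$, use $(1-\varepsilon)Q+\varepsilon Q'$. Its revenue curve is concave and nonincreasing, with value $\pi_\varepsilon=(1-\varepsilon)\pi+\varepsilon\pi'$ at $b$. The functional $U_b$ is affine on such tails, so it strictly increases.

On $[0,b)$, apply Lemma B.1 with $\hat E=\pi_\varepsilon/(1-u)$. For small $\varepsilon$, (R2) follows from Steps 3 and 5, and (R1) follows from $Q(b-)<E(b)$. By (2) and Lemma 1(ii), the combined signal is strictly better than $Q$. This is a contradiction.

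Hence $s\le u_1<1$ and $\pi=R_F(s)$. On $[b,s)$, $Q=\pi/(1-u)$. Together with Steps 2 and 6, this is the ladder in the theorem, with $r_0=r$ and $r_m=b$. ∎

## C Monotone Hazard Rates

Let $c<s$ and $x=L(s)-L(c)$. Bounding $f$ below by its chord as a function of $L$ gives
$$x\int_c^sf\ \ge\ R_F(c)(x-1+e^{-x})+R_F(s)(e^x-1-x).\tag{6}$$
The ratio $(e^x-1-x)/x^2$ is increasing and exceeds one at $x=1.8$. Therefore
$$\int_c^sf>R_F(s)\,x\quad\text{whenever }x\ge1.8 .\tag{7}$$
Concavity also gives $\psi(s)>0$ whenever $L(s)>1$.

### C.1 Proof of Proposition 1(i)

Let $L(s)=1.8$ and $n\ge3$. Then
$$\frac1{w(s)}\int_0^sa\,dL=\int_0^s\Big(\frac us\Big)^{n-1}dL-1\le\frac{1.8-s-s^2/2}{s^2}-1<-0.1 .$$
Hence $L(\sigma)>1.8$, and (7) with $c=0$ gives (C). ∎

### C.2 Proof of Proposition 1(ii)

*The equation for $s$.* Take $t=b$ and $\lambda=2b$ in A.2. Equation (1) says that
$$y(b)=-\frac{(b-r)^2}{1-r}.$$
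As a function of $s$, $y(b)$ starts at $2b$, first increases, and then strictly decreases to $-\infty$. The root $s(r,b)\in(b,1)$ is therefore unique and continuous, and $s(0,0)=\sigma$.

With $x=L(s)-L(b)>0$, equation (1) implies
$$x+2e^{-x}\ge\frac{2-b}{1-b}.$$
The left side is convex and equals $2$ at zero. It is below $2$ at $1.5$ and below $15/7$ at $1.8$. Thus $x>1.5$ always, and $x>1.8$ when $b=1/8$.

By (7), $M(r,1/8)<0$ for all $r$. Failure of (C) means $M(0,0)>0$. Let $\bar r$ be the first zero of $M(r,r)$. For each $r\le\bar r$, there is then some $b\in[r,1/8]$ with $M(r,b)=0$.

*The upper bound.* Let $Q$ have cutoff $r\le\bar r$, and choose such a $b$. On $[r,b)$, we have $w\le\lambda$ and $Q\ge Q(r)\ge P(b)/(1-r)$. Hence
$$\int_r^bwQ\le\lambda\big(J(b)-J(r)\big)-\frac{(b-r)^2}{1-r}P(b).$$
On $[b,1)$, we have $w\ge A$. Adding (3) and using (2) and (4), the terms in $P(b)$ cancel:
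$$S(Q)\le\lambda\big(I(s)-J(r)\big)+\int_s^1af\le B(r,b).$$
If the cutoff exceeds $\bar r$, the same equations give $S(Q)\le U_{\bar r}(Q)\le B(\bar r,\bar r)$.

*Attainment.* Let $M(r,b)=0$ and $\pi=R_F(s)$. Consider the signal in the proposition, and write $M=M_1+M_2$, where $M_1$ and $M_2$ are the integrals of $Q-f$ over $[r,b)$ and $[b,s)$.

Suppose $M_1<0$. Then $f(b)>\pi$, so $R_F(b)\ge7\pi/8$. By (6),
$$\frac x\pi\int_b^sf\ \ge\ 2\cosh x-2-\frac x8\ \ge\ x^2+\frac{x^4}{12}-\frac x8\ >\ x^2 .$$
This gives $M_2<0$, contradicting $M=0$. Thus $M_1\ge0$.

The function $J-I$ is concave on $[r,b]$ and single-peaked on $[b,s]$, so it is nonnegative on $[r,s]$. In particular, $f(r)\le\pi/(1-r)$. Hence $Q$ is nondecreasing, and concavity gives $R_F\le\pi$ on $[0,r]$. Since $\psi(s)>0$, the majorant $P$ equals $\pi$ on $[0,s]$ and $R_F$ afterwards.

Every inequality in the upper bound is now an equality, and Lemma 1(ii) gives $S(Q)=B(r,b)$. The set $\{M=0\}$ is nonempty and compact, so the maximum is attained. A pair with $r=b$ gives a signal without holes, which is not optimal by A.4. ∎
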